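\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\fit}{Fit}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\pow}{Pow}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\psu}{PSU}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\sz}{Sz}
\DeclareMathOperator{\spl}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A short proof of the classification of non-solvable power-cograph groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brachter and Kaja determined the finite non-solvable groups whose power graph is a cograph, and described the solvable ones. Their proof depends on the classification of finite simple groups, on the Gruenberg-Kegel theorem and on computer calculations.

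We give a shorter proof that needs none of these. It starts from the observation that the power graph is a cograph exactly when every cyclic subgroup of order $pq$ contains all cyclic subgroups that it meets non-trivially. One lemma on normal $q$-subgroups then governs both the solvable and the non-solvable case, and a transfer argument reduces the simple groups to classical theorems of Suzuki and of Brauer, Suzuki and Wall.
\end{abstract}

\section{Introduction}

Many properties of a finite group $G$ are visible in graphs built from it; see Cameron's survey~\cite{cameron}. The \emph{power graph} $\pow(G)$ has vertex set $G$, and two distinct elements are adjacent when one is a power of the other. A \emph{cograph} is a graph with no induced path on four vertices, and $G$ is a \emph{power-cograph group} if $\pow(G)$ is a cograph. Examples are the groups whose elements all have prime power order, which were studied by Higman~\cite{higmanEPPO} and Suzuki~\cite{suzuki61,suzuki62} and are listed in~\cite{cameronMaslova}.

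Manna, Cameron and Mehatari~\cite{mcm} asked for a classification of power-cograph groups and settled the nilpotent case. In~\cite{cmm} they found the simple ones, up to arithmetic conditions, by going through the classification of finite simple groups. Building on that list, Brachter and Kaja~\cite{bk} treated all finite groups. Later work has turned to chordality and to the enhanced power graph~\cite{bfp,kourovka,manna}, and we know of no other proof of the results of~\cite{bk}. The purpose of this paper is to give a simpler one.

Call a positive integer \emph{admissible} if it is a prime power (possibly $1$) or a product of two distinct primes.

\begin{thm}[Non-solvable power-cograph groups, \cite{bk,cmm}]\label{thm:nonsolvable}
A finite non-solvable group $G$ is a power-cograph group if and only if it is of one of the following types.
\begin{enumerate}
\item $G$ is one of the simple groups
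\begin{itemize}
\item $\psl_2(q)$, where $q\geq 4$ and both numbers $(q\pm1)/\gcd(2,q-1)$ are admissible;
\item $\sz(q)$, where $q=2^{2e+1}$, $e\geq1$, and $q-1$ and $q\pm\sqrt{2q}+1$ are admissible;
\item $\psl_3(4)$.
\end{itemize}
\item $G$ is $\pgl_2(5)$, $\pgl_2(7)$, $\pgl_2(9)$ or $M_{10}$.
\item $\soc(G)=\mathcal{O}_2(G)$, the quotient $T=G/\soc(G)$ is a group $\psl_2(q)$ of type~1 with $q$ even, and every minimal normal subgroup of $G$ is isomorphic to the natural $T$-module~$\F_q^2$.
\item $\soc(G)=\mathcal{O}_2(G)$, the quotient $T=G/\soc(G)$ is a group $\sz(q)$ of type~1, and every minimal normal subgroup of $G$ is isomorphic to the natural $T$-module~$\F_q^4$.
\end{enumerate}
\end{thm}

The statements in~\cite[Theorem 1.1]{bk} and~\cite[Theorem 1.3]{cmm} have $e\geq2$. This has to read $e\geq1$, since all elements of $\sz(8)$ have prime power order.

The same lemmas give the solvable case with little extra work. Type~3 below combines Cases 3 and 4 of~\cite[Theorem 1.2]{bk}, and type~4 is Case 5 there.

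\begin{thm}[Solvable power-cograph groups, \cite{bk}]\label{thm:solvable}
A finite solvable group $G$ is a power-cograph group if and only if it is of one of the following types, where $p\neq q$ and $r$ are primes and all displayed semidirect products have fixed-point-free action.
\begin{enumerate}
\item $|G|$ is a prime power.
\item $G\cong(C_p\rtimes C_{q^n})\times C_q$ with $n\geq0$.
\item $G\cong C_{pq}\rtimes C_k$ with $k$ admissible.
\item $F=\fit(G)$ is an $r$-group on which all non-trivial $r'$-elements of $G$ act fixed-point-freely. Moreover, either $r$ is odd and $G/F$ is a generalized quaternion $2$-group, or $G/F\cong C_k\rtimes C_{r^m}$, where $m\geq0$ and $k>1$ is admissible and prime to $r$.
\end{enumerate}
\end{thm}

\paragraph{Techniques}
Our criterion for the cograph property (Lemma~\ref{lem:criterion}) is a reformulation of~\cite[Theorem 3.1]{cmm}. From~\cite{bk} we take the description of centralizers, the use of the Schur-Zassenhaus theorem to pass to quotients, and the idea of excluding field automorphisms by their fixed points. All of this is proved again below. The simplification comes from three arguments.
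\begin{itemize}
\item If there is an element of order $pq$, then a non-trivial normal $q$-subgroup has order $q$ (Lemma~\ref{lem:normal}). This extends~\cite[Lemma 4.4]{bk} to arbitrary normal subgroups. It takes the place of the analysis of the prime graph, the Gruenberg-Kegel theorem, Lucido's Three Prime Lemma and the structure of non-solvable Frobenius complements.
\item In a simple power-cograph group, either all involution centralizers are $2$-groups or none is (Lemma~\ref{lem:simple}). This takes the place of the inspection of all finite simple groups.
\item A short calculation with an element of order $3$ (Lemma~\ref{lem:odd}) rules out the unwanted simple quotients over a normal $2$-subgroup. This takes the place of a theorem of Stewart~\cite[Proposition 3.2]{stewart} and of a computation with the modules of $\psl_3(4)$.
\end{itemize}
The almost simple groups are handled without a computer and without Catalan's equation. Beyond textbook material we use the odd order theorem and Theorems~\ref{thm:suzuki}--\ref{thm:modules}. The earlier proof depends on all of these too: it uses Theorem~\ref{thm:modules} at the same point as we do, and the others are early parts of the classification of finite simple groups.

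\paragraph{Outline of the paper}
Section~\ref{sec:prelim} states the results we quote. Sections~\ref{sec:power} and~\ref{sec:centralizers} contain the criterion and its consequences. Solvable groups are the subject of Section~\ref{sec:solvable} and non-solvable groups of Section~\ref{sec:nonsolvable}. Section~\ref{sec:proofs} completes both proofs by checking that the listed groups occur.

\section{Preliminaries}\label{sec:prelim}

All groups are finite. We freely use the Schur-Zassenhaus theorem, the Frattini argument, and the fact that the Fitting subgroup of a solvable group contains its centralizer~\cite{gorenstein}.

\paragraph{Notation}
We write $\mathcal{O}_q(G)$ for the largest normal $q$-subgroup of $G$. A prime $q$ is \emph{isolated} in $G$ if $G$ has no element of order $pq$ for any prime $p\neq q$. In that case $q$ is isolated in every quotient of $G$, and no non-trivial $q$-element commutes with a non-trivial $q'$-element. An automorphism is \emph{fixed-point-free} if its only fixed point is $1$, and a group acts \emph{fixed-point-freely} if all its non-trivial elements do. A \emph{partition} of $G$ is a set of subgroups that cover $G$ and pairwise intersect trivially.

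\paragraph{Group structure}
By the odd order theorem~\cite{ft}, every non-solvable group contains an involution. We also need the following three results.

\begin{thm}[Suzuki~\cite{suzuki61,suzuki62}]\label{thm:suzuki}
A non-abelian simple group of even order whose involution centralizers are all $2$-groups is isomorphic to $\psl_3(4)$, or to $\psl_2(q)$ or $\sz(q)$ for some $q$.
\end{thm}

\begin{thm}[Brauer, Suzuki, Wall~\cite{bsw}]\label{thm:bsw}
Let $G$ be a perfect group of even order. Suppose that any two cyclic subgroups of even order that intersect non-trivially lie in a common cyclic subgroup. Then $G\cong\psl_2(q)$ for some $q\geq4$.
\end{thm}

\begin{thm}[{Higman~\cite[Theorem 8.2]{higmanOdd}, see also \cite{stewart}; Martineau~\cite{martineau}}]\label{thm:modules}
Let $Q$ be a normal $2$-subgroup of $G$. Suppose that $G/Q\cong\psl_2(2^n)$, $n\geq2$, and an element of order $3$ acts fixed-point-freely on $Q$, or that $G/Q\cong\sz(q)$, $q\geq8$, and an element of order $5$ does. Then $Q$ is elementary abelian and is a direct sum of natural $G/Q$-modules.
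\end{thm}

\paragraph{Sylow $2$-subgroups and transfer}
Let $S$ be a Sylow $2$-subgroup of a perfect group $T$.
\begin{itemize}
\item[(T1)] $S$ has a normal four-subgroup or a cyclic subgroup of index at most $2$. This holds for every $2$-group~\cite[Theorem 5.4.10]{gorenstein}.
\item[(T2)] A subgroup of index at most $2$ in $S$ meets every conjugacy class of involutions of $T$ (Thompson's transfer lemma~\cite[12.1.1]{ks}).
\item[(T3)] If $S$ contains no $T$-conjugate of $Z(S)$ other than $Z(S)$, then $S\leq N_T(Z(S))'$ (Gr\"un's theorem~\cite[Theorem 7.5.2]{gorenstein}).
\end{itemize}

\paragraph{Frobenius groups}
A non-trivial group that acts fixed-point-freely on a non-trivial group has non-trivial center, and its Sylow subgroups are cyclic or generalized quaternion. The resulting semidirect product is partitioned by the kernel and the complements~\cite[V.8]{huppert}.

\paragraph{Linear groups and Suzuki groups}
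The following facts are standard; see~\cite[II.8]{huppert}, \cite[XI.3]{hb} and~\cite{atlas}. Let $q\geq4$ be a power of the prime $p$.
\begin{itemize}
\item[(L1)] Each of $\pgl_2(q)$, $\psl_2(q)$ and $\sz(q)$ is partitioned by its Sylow $p$-subgroups and certain cyclic subgroups, its \emph{tori}. The orders of the tori are $q\pm1$ for $\pgl_2(q)$, they are $(q\pm1)/\gcd(2,q-1)$ for $\psl_2(q)$, and they are $q-1$ and $q\pm\sqrt{2q}+1$ for $\sz(q)$. All elements of $\psl_3(4)$ and $M_{10}$ have prime power order.
\item[(L2)] For odd $q$, the group $\psl_2(q)$ has one class of involutions. It has dihedral subgroups of orders $q-1$ and $q+1$, and the one of order divisible by $4$ is an involution centralizer. Every four-subgroup lies in a subgroup $A_4$.
\item[(L3)] Let $\Phi$ be the cyclic group of field automorphisms. Then $\aut(\sz(q))=\sz(q)\rtimes\Phi$ and $\aut(\psl_2(q))=\pgl_2(q)\rtimes\Phi$. The subgroups of $\aut(\psl_2(9))$ containing $\psl_2(9)$ with index $2$ are $\psl_2(9)\Phi$, $\pgl_2(9)$ and $M_{10}$.
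\item[(L4)] $\out(\psl_3(4))$ has order $12$. Let $\delta$ be conjugation by $\diag(\omega,1,1)$, where $\omega$ generates $\F_4^*$, let $\varphi$ be the non-trivial field automorphism, and let $\gamma$ be the inverse transpose. Then $\gen{\delta}\cong C_3$ and $\gen{\varphi,\gamma}\cong C_2^2$ map onto Sylow subgroups of $\out(\psl_3(4))$.
\item[(L5)] For $q=2^{2e+1}$, the group $\sz(q)\leq\gl_4(q)$ has order $q^2(q-1)(q^2+1)$. Its elements of order dividing $q-1$ are conjugate to matrices $\diag(\lambda^{2^e+1},\lambda^{2^e},\lambda^{-2^e},\lambda^{-2^e-1})$ with $\lambda\in\F_q^*$.
\end{itemize}

\section{Power graphs and cyclic subgroups}\label{sec:power}

The graph itself appears only in the next lemma.

\begin{lem}\label{lem:criterion}
$G$ is a power-cograph group if and only if, for all $c,g\in G$ such that $|c|$ is a product of two distinct primes,
\begin{equation}\label{star}
\gen{g}\cap\gen{c}\neq1\quad\Longrightarrow\quad g\in\gen{c}.\tag{$*$}
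\end{equation}
In particular, all element orders of a power-cograph group are admissible.
\end{lem}
\begin{proof}
Suppose that $c$ and $g$ violate~\eqref{star}. Let $x,w\in\gen{c}$ have distinct prime orders $p,q$, with $x\in\gen{g}$. We may assume $w\notin\gen{g}$. Indeed, otherwise $\gen{c}<\gen{g}$, so $pqr$ divides $|g|$ for some prime $r$. Exchanging $x$ and $w$ if necessary, we have $r\neq q$, and we replace $g$ by a power of order $pr$. Now $(g,x,c,w)$ is an induced path.

Conversely, assume~\eqref{star}. If $|g|$ is not a prime power, we can choose $c$ in $\gen{g}$ and get $|g|=|c|$. So all element orders are admissible. Suppose that $(g,x,c,w)$ is an induced path, where $x\in\gen{c}$ without loss of generality. Since being a power is transitive, this forces $x\in\gen{g}$ and $w\in\gen{c}$. As $x$ and $w$ are not adjacent, $x\neq1$ and $|c|$ is not a prime power. So~\eqref{star} applies and makes $g$ adjacent to $c$, a contradiction.
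\end{proof}

The next two lemmas supply the examples. They are variants of~\cite[Theorem 4.1]{cmm} and~\cite[Lemma 3.4]{bk}.

\begin{lem}\label{lem:partition}
Suppose that $G$ has a partition into subgroups that are cyclic or of prime power order. Then $G$ is a power-cograph group if and only if these subgroups have admissible orders.
\end{lem}
\begin{proof}
Necessity is part of Lemma~\ref{lem:criterion}. If the orders are admissible, then the group $\gen{c}$ in~\eqref{star} is a member of the partition, and so it contains every cyclic subgroup that it meets non-trivially.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $P$ be a normal $q$-subgroup of $G$, where the prime $q$ is isolated in $G$. Then $G$ is a power-cograph group if and only if $G/P$ is.
\end{lem}
\begin{proof}
If $c$ and $g$ violate~\eqref{star} in $G$ or in $G/P$, then they centralize a non-trivial power of the $q'$-element $c$, so they generate a $q'$-group. By the Schur-Zassenhaus theorem, $G$ and $G/P$ have the same $q'$-subgroups up to isomorphism.
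\end{proof}

\section{Centralizers and normal subgroups}\label{sec:centralizers}

In this section $G$ is a power-cograph group. The first lemma is essentially~\cite[Lemmas 4.1 and 4.2]{bk}.

\begin{lem}\label{lem:centralizer}
Let $x,w\in G$ be commuting elements of distinct prime orders $p,q$, respectively.
\begin{enumerate}
\item[(a)] $w$ is not a $q$-th power in $G$.
\item[(b)] $\gen{x}$ is the set of $q'$-elements of $C_G(w)$, and $C_G(xw)=\gen{xw}$.
\item[(c)] Every $q$-group $R$ with $w\in R\leq C_G(w)$ has the form $\gen{w}\times\gen{a}$, where $\gen{a}$ acts faithfully on $\gen{x}$. Hence $C_G(w)\cong(C_p\rtimes C_{q^n})\times C_q$, with $n\geq0$ and faithful action.
\end{enumerate}
\end{lem}
\begin{proof}
Put $c=xw$. A $q$-th root of $w$ has order $q^2$ and would lie in $\gen{c}$ by~\eqref{star}. This proves~(a).

If $y$ is a $q'$-element of $C_G(w)$, then $w\in\gen{yw}$. So $yw\in\gen{c}$ by~\eqref{star}, and $y\in\gen{x}$. By symmetry, the $q$-elements of $C_G(x)$ lie in $\gen{w}$. Thus $\gen{c}$ contains the $q$-part and the $q'$-part of every element of $C_G(c)$, which proves~(b).

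By~(b), $R$ acts on $\gen{x}$ with kernel $\gen{w}$, so $R/\gen{w}$ is cyclic. Write $R=\gen{w,a}$, with $a=1$ if $R=\gen{w}$. Then $w\notin\gen{a}$ by~(a). Finally, (b) gives $C_G(w)=\gen{x}\rtimes R$ when $R$ is a Sylow $q$-subgroup of $C_G(w)$.
\end{proof}

In particular, \emph{the centralizer of every non-trivial element of $G$ is solvable}: it lies in the centralizer of an element of prime order, which has prime power order or is as in~(c).

\begin{lem}\label{lem:normal}
Let $P\neq1$ be a normal $q$-subgroup of $G$. If $w\in G$ has order $q$ and commutes with an element $x$ of prime order $p\neq q$, then $P=\gen{w}$. Hence $|P|=q$ or $q$ is isolated in~$G$.
\end{lem}
\begin{proof}
Since $P\gen{w}$ is a $q$-group, $C_P(w)\neq1$. The groups $C_P(w)$ and $\gen{x}$ are normal in $C_G(w)$ and have coprime orders, so they commute. Therefore $C_P(w)\leq C_G(xw)=\gen{xw}$, that is, $C_P(w)=\gen{w}$. Now $w\in P$ and $1\neq Z(P)\leq\gen{w}$, so $P=C_P(w)=\gen{w}$.
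\end{proof}

\section{Solvable groups}\label{sec:solvable}

This section is not needed for Theorem~\ref{thm:nonsolvable}.

\begin{lem}\label{lem:solvable}
A solvable power-cograph group $G$ is of one of the types in Theorem~\ref{thm:solvable}.
\end{lem}
\begin{proof}
Let $F=\fit(G)$, and assume that $|G|$ is not a prime power.

\emph{Case 1: some prime $q$ dividing $|F|$ is not isolated.} Take commuting elements $x,w$ of prime orders $p\neq q$. Then $\gen{w}=\mathcal{O}_q(G)$ by Lemma~\ref{lem:normal}. So $C_G(w)$ is normal in $G$, and so is its characteristic subgroup $\gen{x}$. Thus $C=\gen{xw}$ is normal and self-centralizing, and $G/C$ is abelian.

If $C_G(x)=C_G(w)=C$, then $G/C$ acts faithfully on both $\gen{x}$ and $\gen{w}$. It is then cyclic of order prime to $pq$, and $G$ is of type~3. Otherwise we may assume $C_G(w)>C$ by symmetry, so that $q$ divides $|G/C|$. Suppose that another prime $s$ divides $|G/C|$. Then some coset $gC$ has order $qs$, and $|g|=qs$ by admissibility. Lemma~\ref{lem:normal} gives $\gen{g^s}=\gen{w}\leq C$, a contradiction. Hence $G/C$ is a $q$-group and centralizes $w$, and $G=C_G(w)$ is of type~2.

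\emph{Case 2: all primes dividing $|F|$ are isolated.} Then $F$ is an $r$-group for an isolated prime $r$, and $H=G/F$ is a power-cograph group by Lemma~\ref{lem:quotient}.

We claim that every $r'$-subgroup $L$ of $H$ is cyclic or generalized quaternion. It lifts to a subgroup of $G$ that acts fixed-point-freely on $F$, so its Sylow subgroups have this form. If $|L|$ is not a prime power, then Lemma~\ref{lem:centralizer}(c), applied to a central element of prime order, gives $L\cong(C_p\rtimes C_{q^n})\times C_q$. The form of the Sylow subgroups forces $n=0$, which proves the claim.

The claim applies to $K=\fit(H)\neq1$. If $K$ is generalized quaternion, then its involution is a square and is central in $H$. So $H$ is a $2$-group by Lemma~\ref{lem:centralizer}(a), and $H=K$. If $K$ is cyclic, then $H/K$ is abelian, so $H$ has a normal Hall $r'$-subgroup. This subgroup is nilpotent by the claim and therefore equals $K$. Thus $H=K\rtimes R$ for an $r$-group $R$. As $r$ is isolated, $R$ acts fixed-point-freely on $K$. It thus acts faithfully on a subgroup of prime order and is cyclic. In both cases $G$ is of type~4.
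\end{proof}

\section{Non-solvable groups}\label{sec:nonsolvable}

In this section, types refer to Theorem~\ref{thm:nonsolvable}.

\begin{lem}\label{lem:reduction}
Let $G$ be a non-solvable power-cograph group and $Q=\mathcal{O}_2(G)$. Then $G/Q$ is an almost simple power-cograph group. If $Q\neq1$, then $2$ is isolated in $G$.
\end{lem}
\begin{proof}
Suppose that $P=\mathcal{O}_q(G)\neq1$ for a prime $q$. Since $C_G(P)$ is solvable, $G/C_G(P)$ is not abelian. So $|P|\neq q$, and $q$ is isolated by Lemma~\ref{lem:normal}.

Assume that $q$ is odd, and let $t\in G$ be an involution. For $v\in Z(P)$ the element $vv^t$ commutes with $t$ and is therefore trivial. So $t$ inverts $Z(P)$, and $[t,G]\leq C_G(Z(P))$. The latter is a normal $q$-subgroup of $G$ and thus lies in $P$. Hence $P\gen{t}\trianglelefteq G$, and the Frattini argument shows that $G=PC_G(t)$ is solvable, a contradiction.

So $\fit(G)=Q$, and $G/Q$ is a non-solvable power-cograph group by Lemma~\ref{lem:quotient}. The same argument for $G/Q$ gives $\fit(G/Q)=\mathcal{O}_2(G/Q)=1$. The socle of $G/Q$ is then a direct product of non-abelian simple groups, and there is only one factor because centralizers are solvable.
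\end{proof}

\subsection{The simple case}

\begin{lem}\label{lem:simple}
A non-abelian simple power-cograph group $T$ is of type~1.
\end{lem}
\begin{proof}
The orders of tori are element orders and so are admissible. Hence it suffices to show that $T$ is $\psl_2(q)$, $\sz(q)$ or $\psl_3(4)$. Call an involution \emph{mixed} if its centralizer is not a $2$-group. By Theorem~\ref{thm:suzuki} we may assume that mixed involutions exist. Let $S$ be a Sylow $2$-subgroup of $T$.

\emph{Case 1: $S$ has a cyclic subgroup of index at most $2$.} By (T2) all involutions of $T$ are conjugate, so all are mixed. Let $X$ and $Y$ be cyclic subgroups of even order with $X\cap Y\neq1$. The involution of $X$ lies in a cyclic group $C$ of order $2p$, for an odd prime $p$. Applying~\eqref{star} twice gives first $X\leq C$ and then $Y\leq C$. By Theorem~\ref{thm:bsw}, $T\cong\psl_2(q)$.

\emph{Case 2: $S$ has no such subgroup.} We derive a contradiction. By Lemma~\ref{lem:centralizer}(c), $Z(S)$ contains no mixed involution. By (T1), $S$ has a normal four-subgroup $U$. The group $A=C_S(U)$ has index at most $2$ in $S$, so it contains a mixed involution $t$ by (T2). Lemma~\ref{lem:centralizer}(c) shows that $C_S(t)$ is abelian with at most three involutions. These must be the involutions of $U$, so $t\in U$ and $A\leq C_S(t)<S$. Thus $A=C_S(t)$ is abelian of index~$2$.

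Write $U=\{1,z,t,tz\}$ with $z\in Z(S)$, and fix $g\in S\setminus A$, so that $t^g=tz$. Since $z$ is not mixed, $C_T(z)=S$. All squares of elements of $S$ lie in $A$, and the mixed involutions $t$ and $tz$ are not squares by Lemma~\ref{lem:centralizer}(a). Hence
\begin{equation}\label{eq:squares}
\text{every element of order $4$ in $S$ has square $z$.}
\end{equation}

A non-abelian group of order $8$ has a cyclic subgroup of index $2$, so $A>U$ and there is some $b\in A$ of order $4$. By~\eqref{eq:squares} the element $bb^g$ lies in $U$. It is fixed by $g$, because $g^2\in A$, so it is $1$ or $z$. This means $b^g=bz$ or $b^g=b$, and then $g$ centralizes $bt$ or $b$, respectively. So $Z(S)$ contains an element $c$ of order $4$.

Now let $h\in T$ with $Z(S)^h\leq S$. By~\eqref{eq:squares} we have $z^h=(c^h)^2=z$, so $h\in S$. Thus (T3) applies with $N_T(Z(S))=S$, and yields $S\leq S'$. This is impossible for a non-trivial $2$-group.
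\end{proof}

\subsection{The almost simple case}

\begin{lem}\label{lem:almostsimple}
An almost simple power-cograph group $G$ is of type~1 or~2.
\end{lem}
\begin{proof}
The socle $T$ inherits~\eqref{star}, so it is of type~1. Assume that $T<G\leq\aut(T)$. By Lemma~\ref{lem:centralizer}(b),
\begin{equation}\label{eq:test}
\text{an element of prime order $r$ centralizes at most one subgroup of prime order $\neq r$.}
\end{equation}

Let $T=\psl_3(4)$. By (L4), after conjugation in $\aut(T)$ the group $G$ contains one of $\delta$, $\varphi$, $\gamma$, $\varphi\gamma$. These centralize subgroups $\spl_2(4)$, $\spl_3(2)$, $\mathrm{SO}_3(4)\cong\spl_2(4)$ and $\psu_3(2)\cong C_3^2\rtimes Q_8$, respectively. Each of these has several subgroups of order $2$ and several of order~$3$, contrary to~\eqref{eq:test}.

Let $T=\sz(q)$. By (L3), $G$ contains a field automorphism of odd prime order. It centralizes the five involutions of $\sz(2)\cong C_5\rtimes C_4$, again contrary to~\eqref{eq:test}.

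So $T=\psl_2(q)$, and we may take $q\geq5$ because $\psl_2(4)\cong\psl_2(5)$. A field automorphism of prime order $r$ centralizes $\psl_2(q_0)$, where $q=q_0^r$. This group has several subgroups of order $2$, and if $q_0>2$ also several of order $3$. Since $q\neq4$, \eqref{eq:test} gives $G\cap\Phi=1$, and so $G\cap T\Phi=T$. By (L3), $q$ is odd and $|G:T|=2$.

If $|\Phi|$ is even, write $q=q_0^2$. The admissible number $(q_0^2-1)/2$ is divisible by $4$, so it is a power of $2$. Then $q_0-1$ and $q_0+1$ are powers of $2$. Hence $q=9$, and $G$ is $\pgl_2(9)$ or $M_{10}$.

If $|\Phi|$ is odd, then $G=\pgl_2(q)$, so the even numbers $q\pm1$ are admissible. If one of them is divisible by $3$, it equals $6$, and $q\in\{5,7\}$. Otherwise $q=3^f$ with $f\geq3$ odd. Then $q+1\equiv4\pmod 8$ and $q+1>4$, so $q+1$ is not admissible.
\end{proof}

\subsection{The abelian socle case}

The next lemma is the special case of Stewart's result~\cite[Proposition 3.2]{stewart} that we need. Its proof uses the familiar identity $1+x+x^{-1}=0$ for a fixed-point-free linear map $x$ of order $3$.

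\begin{lem}\label{lem:odd}
Let $L=\psl_2(q)$ with $q\geq5$ odd. If all non-trivial elements of odd order in $L$ act fixed-point-freely on a finite $\F_2L$-module $V\neq0$, then $q=5$.
\end{lem}
\begin{proof}
The simple group $L$ acts faithfully, and we calculate in $\mathrm{End}(V)$. Let $s$ and $t$ be distinct commuting involutions of $L$. By (L2) there is an element $x$ of order $3$ with $\gen{s,t,x}\cong A_4$. For $u\in\gen{s,t}$ the element $ux$ has order $3$, so $0=1+ux+x^{-1}u$. As $x^{-1}=1+x$, this says $ux+xu=1+u$. Taking $u=st$, $t$ and $s$ gives
\[
1+st=stx+xst=s(tx+xt)+(sx+xs)t=s(1+t)+(1+s)t=s+t.
\]
Hence
\begin{equation}\label{eq:quadratic}
(1+s)(1+t)=(1+t)(1+s)=0,
\end{equation}
and this also holds for $s=t$.

Let $W=C_V(t)$ be the kernel of $1+t$. It contains the image of $1+t$. By (L2) there are two conjugates of $t$ whose product has odd order greater than $1$. Their fixed spaces intersect trivially, so $\dim W\leq\frac12\dim V$. Thus $W$ equals the image of $1+t$.

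Now~\eqref{eq:quadratic} says that every involution of $C_L(t)$ acts trivially on $W$ and on $V/W$. The linear maps with this property form an elementary abelian group. But $C_L(t)$ is dihedral of order $q\pm1$ and is generated by its involutions. So $q\pm1=4$, and $q=5$.
\end{proof}

\begin{lem}\label{lem:abelian}
A non-solvable power-cograph group $G$ with $Q=\mathcal{O}_2(G)\neq1$ is of type~3 or~4.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:reduction} and~\ref{lem:almostsimple}, the prime $2$ is isolated in $G$ and $G/Q$ is of type~1 or~2. This quotient is not $\pgl_2(5)$, which has elements of order $6$. Its non-trivial elements of odd order act fixed-point-freely on $V=\{v\in Z(Q):v^2=1\}$. By Lemma~\ref{lem:odd}, it has no subgroup $\psl_2(q)$ with $q>5$ odd. This excludes these groups themselves, as well as $\pgl_2(7)$, $\pgl_2(9)$, $M_{10}$ and $\psl_3(4)$, the last because it contains $\spl_3(2)\cong\psl_2(7)$.

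So $G/Q$ is $\psl_2(2^n)$ or $\sz(q)$, and $Q$ is a direct sum of natural modules by Theorem~\ref{thm:modules}. In particular, $Q\leq\soc(G)$. A minimal normal subgroup not contained in $Q$ would centralize $Q$. But $C_G(Q)$ is a normal $2$-subgroup and so lies in $Q$. Hence $\soc(G)=Q$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:nonsolvable}]
A non-solvable power-cograph group is of one of the four types by Lemmas~\ref{lem:reduction}, \ref{lem:almostsimple} and~\ref{lem:abelian}.

Conversely, \eqref{star} holds vacuously in $\psl_3(4)$ and $M_{10}$. The other groups of types 1 and 2 are power-cograph groups by (L1) and Lemma~\ref{lem:partition}. Let $G$ be of type 3 or 4. By Lemma~\ref{lem:quotient} it suffices to show that $2$ is isolated in $G$. It is isolated in $T$ by (L1), so we only have to check that an element $x\in T$ of odd prime order $r$ has no eigenvalue $1$ on the natural module.

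In $\spl_2(q)$, an element with eigenvalue $1$ is unipotent and hence a $2$-element. Let $T=\sz(q)$. If $r$ divides $q^2+1$, then $q$ has order $4$ modulo $r$, so $x$ acts irreducibly on $\F_q^4$. If $r$ divides $q-1$, the claim follows from (L5), since $2^e$ and $2^e+1$ are prime to $q-1=2(2^e+1)(2^e-1)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
One direction is Lemma~\ref{lem:solvable}. Groups of types 1 and 3 are power-cograph groups by Lemma~\ref{lem:partition}. In type 4 the same lemma applies to $G/F$. Moreover, $r$ is isolated in $G/F$ and therefore in $G$, by the assumption on the action on $F$, so Lemma~\ref{lem:quotient} applies. In type 2, let $C=C_p\times C_q$. Every element outside $C$ generates a $q$-group that projects injectively into $C_p\rtimes C_{q^n}$ and hence meets $C$ trivially. So $C$ is the only cyclic subgroup of order $pq$, and~\eqref{star} holds.
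\end{proof}

\end{document}
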